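\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{thm}

\newcommand{\bG}{\mathbb G}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[A sharp test for rational injectivity]{Exponential degree, Frobenius kernels, and a sharp test for rational injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{20G05, 20C20, 20G10}

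\keywords{filtrations, Frobenius kernels, mock injective modules, rational injectivity}

\begin{abstract}
We characterize the rationally injective modules of any connected linear algebraic group $G$ over an algebraically closed field of characteristic $p>0$ in terms of a filtration $\{M_{[d]}\}$ and support varieties for the Frobenius kernels $G_{(r)}$. For reductive groups of exponential type, the filtration is Friedlander's filtration by exponential degree. If $M$ is injective, then $M_{[d]}$ lies in a $G_{(r)}$-submodule of $M_{[d+c(p^r-1)]}$ with trivial support variety, where $c$ is an explicit constant. Conversely, $M$ is injective as soon as each irreducible submodule lies, for infinitely many $r$, in such a submodule of $M_{[\gamma p^r]}$, where $\gamma$ is less than a threshold $c+\delta>c$. The threshold is optimal for every $G$ which is not a torus. We also construct mock injective modules for reductive groups which are not injective although all higher derived filtration functors vanish on them.
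\end{abstract}

\maketitle

\section{Introduction}

For the additive group $\bG_a$, rational injectivity can be read off from Frobenius kernels once degrees are taken into account. Friedlander showed in \cite[2.13]{F18} that a rational $\bG_a$-module $M$ is injective if and only if, for every $r$, the term $M_{<p^r}$ of its degree filtration is free over $\bG_{a(r)}$. For a general group $G$ of exponential type, his criterion \cite[4.2]{F18} is of a different nature: $M$ is injective if and only if each term $M_{[d]}$ of the filtration by exponential degree is injective among modules of exponential degree $\leq d$. Frobenius kernels and support varieties do not appear in it. Our purpose is to give a criterion of the first kind for every connected linear algebraic group, and to determine exactly how far its hypothesis can be weakened. We work over an algebraically closed field $k$ of characteristic $p>0$.

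For a finite dimensional submodule $N\subset M$, let $e_r(N,M)$ be the least $e$ such that
$$N\ \subset\ P\ \subset\ M_{[e]}$$
for some $G_{(r)}$-submodule $P$ with trivial support variety. These numbers are all finite precisely when $M$ is mock injective, that is, injective over every $G_{(r)}$. We prove that their growth decides whether $M$ is injective. There are constants $c$ and $\delta>0$, independent of $M$, with the following properties. If $M$ is injective, then
$$e_r(N,M)\ \leq\ \deg N+c(p^r-1)\qquad\text{for all $N$ and $r$.}$$
If $M$ is not injective, then there are an irreducible $L\subset M$ and a constant $C$ with
$$e_r(L,M)\ \geq\ (c+\delta)p^r-C\qquad\text{for all $r$.}$$
Neither of the coefficients $c$ and $c+\delta$ can be improved. For $SL_2$ they are $2$ and $2p$. For the group $U_N$ of unipotent upper triangular matrices with its degree filtration they are $\dim U_N$ and $\dim U_N+1$. Even for $\bG_a$, this strengthens the criterion of \cite{F18}.

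The criterion \cite[4.2]{F18} was extended by Friedlander in \cite{F23} and \cite{F24} to all affine group schemes of finite type and all exhaustive sequences of subspaces of $k[G]$, again with the hypothesis of injectivity in each truncated category. The paper \cite{F24} also contains a test by $\pi$-points for the group $\bG_a$. Hardesty, Nakano, and Sobaje \cite{HNS} showed that mock injectivity alone almost never suffices. They proved that it does suffice for modules with finite dimensional socle over a Borel subgroup, and for modules with simple socle and a good filtration over a reductive group. Our criterion places no restriction on the module.

One ingredient is classical: a module of small degree on which $G_{(r)}$ acts trivially is close to being semisimple. This is the principle behind the work of Ballard and Jantzen on injective objects in bounded categories for $p\geq 2h-2$ (see \cite[II.11.11]{J}). We combine it with Higman's trace criterion for projectivity and with the fact that the integral of $G_{(r)}$ lowers degrees, as the Cartier operator does.

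The paper is arranged as follows. In Section \ref{sec:two} we isolate the properties of the degree on $k[\bG_a]$ which are needed, arriving at the notion of an admissible degree function. In Section \ref{sec:three} we verify admissibility for the degree filtration of a linearly embedded unipotent group and for the exponential degree of a reductive group. For the latter, Proposition \ref{exp-weights} computes the exponential degree of a module from its weights. Proposition \ref{all-groups} provides an admissible degree function for every connected $G$.

The criterion itself is Theorem \ref{main}. For a non-reductive group of exponential type we do not claim that the exponential degree is admissible. In that case Theorem \ref{main} applies to the filtration of Proposition \ref{all-groups}, while Proposition \ref{any-degree} gives a Frobenius kernel test in terms of the exponential degree itself whenever $\delta>0$.

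Section \ref{sec:five} concerns mock injectives. Theorem \ref{sharp} shows that the thresholds in both tests are attained, up to a bounded error, by a module which is not injective. Finally, one might hope to replace the growth condition by the vanishing of the derived functors $R^t(-)_{[d]}$ introduced in \cite{F18}. Theorem \ref{good} shows that this fails, and that the hypothesis on the socle in the theorem of \cite{HNS} on good filtrations cannot be dropped.

\section{Degree functions and the additive group $\bG_a$}
\label{sec:two}

Throughout, $G$ is a connected linear algebraic group, $G$-modules are rational, and $G$ acts on $k[G]$ by right translation. We write $kG_{(r)}$ for the group algebra of the $r$-th Frobenius kernel, and we always set $q=p^r$. As in \cite{F18}, $\{v_j\}$ is the basis of $k\bG_a$ dual to the basis $\{T^j\}$ of $k[\bG_a]=k[T]$, and $u_s=v_{p^s}$. Since $G$ is connected, each finite dimensional $G$-module $V$ satisfies $V^{G_{(r)}}=V^G$ for $r\gg0$ \cite[I.9.8]{J}.

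\begin{defn}
\label{degree}
A {\it degree function} on $G$ assigns an integer $\deg f\geq0$ to each non-zero $f\in k[G]$, with $\deg 0=-\infty$, so that
\begin{enumerate}
\item each $k[G]_{[d]}\equiv\{f:\deg f\leq d\}$ is a subspace stable under left and right translations, hence a sub-coalgebra;
\item $\deg(fh)\leq\deg f+\deg h$ and $\deg(f^p)=p\deg f$.
\end{enumerate}
For a $G$-module $M$ with coaction $\Delta_M$, we set
$$M_{[d]}\ \equiv\ \Delta_M^{-1}(M\otimes k[G]_{[d]}),$$
the largest submodule whose matrix coefficients have degree $\leq d$. We denote by $\deg M$ the supremum of the degrees of the matrix coefficients of $M$.
\end{defn}

The filtration $\{M_{[d]}\}$ is exhaustive and is preserved by maps of $G$-modules. Degrees do not increase on passing to subquotients, and $\deg(M\otimes M')\leq\deg M+\deg M'$. The degree of $f\in k[G]$ equals that of the submodule it generates, because the coefficients of this submodule are spanned by the two-sided translates of $f$.

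\begin{ex}
\label{exp-degree}
Let $\cE:\cN_p(\fg)\times\bG_a\to G$, $(B,t)\mapsto\cE_B(t)$, be a structure of exponential type \cite[3.1]{F18}. In particular, $\cE$ is a morphism, each $\cE_B$ is a 1-parameter subgroup, and every 1-parameter subgroup of $G$ is a product of Frobenius twists of the $\cE_B$. Let $\deg f$ be the maximal degree in $t$ of the polynomials $f(g\,\cE_B(t)\,h)$, for $g,h\in G$ and $B\in\cN_p(\fg)$. This is a degree function, the {\it exponential degree}. Here $M_{[d]}$ is the largest submodule killed by $\cE_{B*}(v_j)$ for all $B$ and all $j>d$. Thus $\{M_{[d]}\}$ is the filtration by exponential degree of \cite[3.10]{F18}, in the amended form given in \cite{F23} and \cite{F24}.
\end{ex}

The first of our two constants records the degree in which semisimplicity begins to fail.

\begin{defn}
\label{delta}
Given a degree function on $G$, let $\delta$ be the least degree of a finite dimensional $G$-module $X$ which admits a non-split surjection $X\to k$.
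\end{defn}

By Nagata's theorem, a connected group with semisimple representation theory is a torus. So $\delta$ is finite unless $G$ is a torus, in which case we set $\delta=\infty$. For the exponential degree, the modules of degree $0$ are the modules for $G/G^+$, where $G^+$ is generated by the 1-parameter subgroups of $G$. Hence $\delta>0$ if and only if $G/G^+$ is a torus. This holds for reductive groups, their parabolic subgroups, and the unipotent radicals of these.

If $X$ is a finite dimensional $G$-module with matrix $(a_{ij})$, its Frobenius twist $X^{(r)}$ has matrix $(a_{ij}^q)$, so that $\deg X^{(r)}=q\deg X$. Since $k[G/G_{(r)}]$ consists of the $q$-th powers in $k[G]$, twisting is a semilinear equivalence from finite dimensional $G$-modules to those on which $G_{(r)}$ acts trivially.

\begin{lemma}
\label{lift}
Let $\pi:W\to W'$ be a surjection of $G$-modules. If $G_{(r)}$ acts trivially on $W$ and $\deg W<\delta q$, then $W^G\to (W')^G$ is surjective.
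\end{lemma}

\begin{proof}
Let $0\neq w\in(W')^G$, and choose a finite dimensional submodule of $\pi^{-1}(kw)$ mapping onto $kw$. It has the form $X^{(r)}$ with $\deg X<\delta$. The corresponding surjection $X\to k$ splits, and hence so does $X^{(r)}\to kw$.
\end{proof}

The algebra $kG_{(r)}$ is a Frobenius algebra, so that its injective and projective modules coincide. The invariants of its left regular representation form a line. We fix a generator $\Lambda_r$ of this line, a {\it left integral}.

\begin{lemma}
\label{integral}
The integral has the following properties.
\begin{enumerate}
\item If $W$ is a $G$-module, then $\Lambda_rW$ is a $G$-submodule of $W^{G_{(r)}}$.
\item If $P$ is an injective $G_{(r)}$-module, then $\Lambda_rP=P^{G_{(r)}}$.
\item Let $N\subset M$ and $R$ be $G_{(r)}$-modules, and let $z\in\Lambda_rR$. Suppose that some $G_{(r)}$-map $N\otimes R\to M$ sends $n\otimes z$ to $n$ for all $n\in N$. Then $N$ is contained in an injective $G_{(r)}$-submodule of $M$.
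\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $G$ preserves the line $k\Lambda_r$, which gives (1). Assertion (2) holds for free modules and therefore for their summands.

For (3), write $z=\Lambda_ry$. The map $n\mapsto n\otimes z$ is the composition of $N\to N\otimes kG_{(r)}$, $n\mapsto n\otimes\Lambda_r$, with $n\otimes x\mapsto n\otimes xy$. So the inclusion $N\subset M$ factors through an injective module, and therefore extends to the injective hull of $N$. This extension is a monomorphism, because $N$ is essential in its hull.
\end{proof}

The second constant measures the effect of $\Lambda_r$ on degrees.

\begin{defn}
\label{admissible}
A degree function on $G$ is {\it admissible of index $c$} if $\delta>0$ and, for every $r>0$,
\begin{enumerate}
\item $\deg(\Lambda_rf)\leq\deg f-c(q-1)$ for all $f\in k[G]$;
\item there exists $f_r\in k[G]$ with $\Lambda_rf_r=1$ and $\deg f_r\leq c(q-1)$.
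\end{enumerate}
We then denote by $R_r\subset k[G]$ the $G$-submodule generated by $f_r$.
\end{defn}

Thus $1\in\Lambda_rR_r$ and $\deg R_r\leq c(q-1)$. The coaction embeds any $G$-module $W$ in a direct sum of copies of $k[G]$, so condition (1) gives
\begin{equation}
\label{lower}
\deg(\Lambda_rW)\ \leq\ \deg W-c(q-1).
\end{equation}

\begin{ex}
\label{Ga}
Give $k[\bG_a]=k[T]$ its usual degree. Then $\Lambda_r=v_{q-1}$ and $\Lambda_r(T^n)=\binom{n}{q-1}T^{n-q+1}$. By Lucas' theorem, the binomial coefficient is $1$ in $k$ if $n\equiv-1\pmod q$ and is $0$ otherwise. Modules of degree $0$ are trivial, whereas the span of $1$ and $T$ is a non-split extension of $k$ by $k$. So the degree is admissible, with $c=\delta=1$.
\end{ex}

\section{Degree functions for unipotent groups and reductive groups}
\label{sec:three}

The computation of Example \ref{Ga} can be carried through extensions by vector groups.

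\begin{prop}
\label{extension}
Let $A\simeq\bG_a^n$ be a closed normal subgroup of $G$ on which $G$ acts linearly by conjugation. If $H=G/A$ has an admissible degree function of index $c_H$, then for every sufficiently large integer $D$ it extends to an admissible degree function on $G$ of index $c_H+nD$.
\end{prop}

\begin{proof}
The $A$-torsor $G\to H$ has a section $\sigma$ with $\sigma(1)=1$, because $H$ is affine. Let $x_i(\sigma(h)a)$ be the $i$-th linear coordinate of $a\in A$, so that $k[G]=k[H][x_1,\ldots,x_n]$. For $g_1,g_2\in G$ we have
$$x_i(g_1\sigma(h)ag_2)\ =\ x_i(g_1\sigma(h)g_2)+x_i(g_2^{-1}ag_2).$$
The last term is a linear combination of the $x_j$ with constant coefficients. As $i,g_1,g_2$ vary, the functions $h\mapsto x_i(g_1\sigma(h)g_2)$ span a finite dimensional subspace of $k[H]$. Let $D\geq1$ bound their degrees, and define
$$\deg\Big(\sum_If_Ix^I\Big)\ =\ \max_I\,(\deg f_I+D|I|),\qquad f_I\in k[H].$$
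This satisfies Definition \ref{degree}(2), and translations do not increase it, so it is a degree function. Modules of degree $0$ are $H$-modules of degree $0$. Hence $\delta>0$.

Let $\Lambda_r^A$ be the product of the operators $v_{q-1}$ for the $n$ coordinates of $A$. Let $y\in kG_{(r)}$ lift the integral $\Lambda_r^H$ of $kH_{(r)}$. The action of $kG_{(r)}$ on $k[G]$ is linear over $q$-th powers. So Example \ref{Ga} shows that, for $f\in k[H]$,
\begin{equation}
\label{cartier}
y\Lambda_r^A(fx^I)\ =\
\begin{cases}
(\Lambda_r^Hf)\,x^{qJ}&\text{if } I=qJ+(q-1,\ldots,q-1),\\
0&\text{if $I$ is not of this form.}
\end{cases}
\end{equation}
Thus $y\Lambda_r^A$ is non-zero and sends the faithful $kG_{(r)}$-module $k[G]$ into its invariants. It is therefore a left integral, and we may take it as $\Lambda_r$. Both conditions of Definition \ref{admissible} now follow from (\ref{cartier}), with $f_r=f_r^H\cdot(x_1\cdots x_n)^{q-1}$.
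\end{proof}

A closed subgroup $U\subset U_N$ defined by equations of degree $1$ has the form $1+\fu$ for a nilpotent associative algebra $\fu$. The filtration in the next corollary is then the degree filtration of \cite[2.2]{F18}, with $M_{[d]}=M_{<d+1}$.

\begin{cor}
\label{unipotent}
Let $\fu\neq0$ be a finite dimensional nilpotent associative algebra and let $U=1+\fu$. The total degree of polynomials on $\fu$ is an admissible degree function on $U$, with $c=\dim U$ and $\delta=1$.
\end{cor}

\begin{proof}
Choose a line $\fa\subset\fu$ with $\fa\fu=\fu\fa=0$. Apply the preceding construction to $A=1+\fa$ and $H=1+\fu/\fa$, using a linear section. Translations are affine linear, so we may take $D=1$. Induction on $\dim\fu$ gives admissibility and the value of $c$. A non-zero linear form on $\fu/\fu^2$ is a homomorphism $U\to\bG_a$ of degree $1$, so that $\delta=1$.
\end{proof}

We turn to a reductive group $G$, with a fixed maximal torus and system of positive roots. We write $2\rho$ for the sum of the positive roots, and $L(\lambda)\subset\nabla(\lambda)$ for the irreducible and induced modules of highest weight $\lambda$. We call a dominant cocharacter $\tau$ {\it positive} if it lies in the derived group and has non-trivial image in each simple factor of the adjoint group.

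\begin{prop}
\label{reductive}
Let $G$ be reductive and let $\tau$ be a positive cocharacter. There is a degree function on $G$ for which
\begin{equation}
\label{weights}
\deg V\ =\ \max\{\langle\mu,\tau\rangle:\mu\text{ is a weight of }V\}
\end{equation}
for every finite dimensional $V\neq0$. It is admissible, with
$$c=\langle2\rho,\tau\rangle,\qquad \delta=\min\{\langle\lambda,\tau\rangle:H^1(G,L(\lambda))\neq0\}.$$
\end{prop}

\begin{proof}
Let $\deg f$ be the highest power of $t$ occurring in any of the Laurent polynomials $f(g\,\tau(t)\,h)$, $g,h\in G$. The conditions of Definition \ref{degree} and formula (\ref{weights}) are immediate, except that we must check that degrees are non-negative. This holds because the weights of $V$ are stable under the Weyl group, while the Weyl group orbit of $\tau$ has sum $0$.

If $X\to k$ does not split, then its kernel has a composition factor $L(\lambda)$ with $H^1(G,L(\lambda))\neq0$, and $\deg X\geq\langle\lambda,\tau\rangle$. Conversely, an extension of $k$ by $L(\lambda)$ has degree $\langle\lambda,\tau\rangle$ by (\ref{weights}). This gives the formula for $\delta$. Any such $\lambda$ is a non-zero dominant element of the root lattice. The inverse of an indecomposable Cartan matrix has positive entries, so $\langle\lambda,\tau\rangle>0$. Thus $\delta>0$.

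Let $U^-$ be generated by the negative root subgroups. The integral $\Lambda_r^-$ of $kU^-_{(r)}$ is the product of the divided powers $X_{-\alpha}^{(q-1)}$, $\alpha>0$, and has weight $-2(q-1)\rho$. Since $kG_{(r)}$ is a free left $kU^-_{(r)}$-module, Lemma \ref{integral}(2) gives $\Lambda_r\in\Lambda_r^-\cdot kG_{(r)}$. Hence $\Lambda_rV\subset\Lambda_r^-V$, and every weight of $\Lambda_rV$ is of the form $\mu-2(q-1)\rho$ for a weight $\mu$ of $V$. Taking for $V$ the submodule generated by $f\in k[G]$, we obtain Definition \ref{admissible}(1).

To find $f_r$, choose a central extension $G'\to G$ by a torus such that the derived group of $G'$ is simply connected. Choose a weight $\rho'$ of $G'$ taking the value $1$ on each simple coroot. The Steinberg module $St_r=L((q-1)\rho')$ is projective over $G'_{(r)}$ \cite[II.10.2]{J}. So $E=St_r\otimes St_r^*$ is a $G$-module which is projective over the quotient $G_{(r)}$ of $G'_{(r)}$. Its highest weight is $2(q-1)\rho$, so that $\deg E=c(q-1)$. By Lemma \ref{integral}(2), the identity of $St_r$ equals $\Lambda_ry$ for some $y\in E$. If $\ell\in E^*$ takes the value $1$ on the identity, then $f_r(g)=\ell(gy)$ satisfies Definition \ref{admissible}(2).
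\end{proof}

In \cite[3.14]{F18}, a bound on weights is shown to bound the exponential degree. In fact the weights determine this degree, so that $(-)_{[d]}$ is one of Donkin's truncation functors \cite[Chapter A]{J}. We use the known irreducibility of $\cN_p(\fg)$ for reductive $G$ (see \cite{CLNP} for good primes and \cite{UGA} for bad primes).

\begin{prop}
\label{exp-weights}
Let $G$ be a reductive group of exponential type. Then the exponential degree is given by (\ref{weights}) for a positive cocharacter $\tau$. In particular, it is admissible.
\end{prop}

\begin{proof}
Let $K$ be an algebraic closure of the function field of $\cN_p(\fg)$. At the generic point of $\cN_p(\fg)$, the morphism $\cE$ gives an element $x\in G(K[t])$. The exponential degree of a finite dimensional module $V$ is the highest power of $t$ in the matrix of $x$ on $V$. The Cartan decomposition of $G(K((t^{-1})))$ \cite[3.3.3]{T} allows us to write
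$$x\ =\ a\,\tau(t)\,b,\qquad a,b\in G(K[[t^{-1}]]),$$
with $\tau$ dominant. Multiplication by an invertible matrix over $K[[t^{-1}]]$ does not change the highest power of $t$ in a matrix. This proves (\ref{weights}).

If $\chi$ is a character of $G$, then $\chi(x)$ is a unit of $K[t]$, so that $\langle\chi,\tau\rangle=0$. Hence $\tau$ lies in the derived group. If $\tau$ had trivial image in some simple adjoint quotient, every module for that quotient would have exponential degree $0$. All 1-parameter subgroups of $G$ would then have trivial image in that quotient, which is false for root subgroups.
\end{proof}

\begin{ex}
\label{SLN}
Let $G=SL_N$ with $2\leq N\leq p$, equipped with the truncated exponential. For regular nilpotent $B$, the 1-parameter subgroup $\cE_B(t)$ is conjugate to the $(N-1)$-st symmetric power of $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. So $\tau=(N-1,N-3,\ldots,1-N)$.

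Let $\lambda_0$ be $p-N+1$ times the highest root. Every non-zero dominant weight linked to $0$ is $\geq\lambda_0$, and $\nabla(\lambda_0)$ is a non-split extension of $k$ by $L(\lambda_0)$ \cite[II.7.18]{J}. Therefore
$$c\ =\ \frac{N(N^2-1)}{3},\qquad \delta\ =\ 2(N-1)(p-N+1).$$
\end{ex}

The two constructions together cover every group.

\begin{prop}
\label{all-groups}
Every connected linear algebraic group has an admissible degree function.
\end{prop}

\begin{proof}
By a theorem of McNinch \cite{McN} and Stewart \cite{St}, the unipotent radical of $G$ has a finite filtration by closed normal subgroups of $G$ whose successive quotients are vector groups with linear $G$-action. Apply Proposition \ref{reductive} to the reductive quotient of $G$, with $\tau$ the sum of the positive coroots, and then apply Proposition \ref{extension} repeatedly.
\end{proof}

\section{Frobenius kernels and rational injectivity}
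\label{sec:four}

From now on $G$ is not a torus, and is equipped with a degree function. We first observe that injectivity can be tested on irreducible submodules.

\begin{lemma}
\label{socle}
Let $C\subset k[G]$ be a sub-coalgebra and $M$ a $C$-comodule. Suppose that for every irreducible $L\subset M$ and every finite dimensional $C$-comodule $V\supset L$, the inclusion $L\subset M$ extends to a map $V\to M$. Then $M$ is an injective $C$-comodule.
\end{lemma}

\begin{proof}
By local finiteness and Zorn's lemma, it suffices to extend maps $W'\to M$ along inclusions $W'\subset W$ of finite dimensional $C$-comodules. Let $D\subset C$ be the coefficient coalgebra of $W$, and let $M_D$ be the largest $D$-subcomodule of $M$. Since $W'$ maps into $M_D$, it suffices to show that $M_D$ is an injective $D$-comodule.

Write the socle of $M_D$ as $\bigoplus_iL_i$ with $L_i$ irreducible. The injective hull $V_i$ of $L_i$ as a $D$-comodule is finite dimensional. The hypothesis gives a map $\bigoplus_iV_i\to M_D$ which is an isomorphism on socles. It is a monomorphism with injective source, so it splits. A complement to its image has zero socle and is therefore zero.
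\end{proof}

Our first test needs no admissibility. It applies to the exponential degree whenever $G/G^+$ is a torus.

\begin{prop}
\label{any-degree}
Assume $\delta>0$. A $G$-module $M$ is rationally injective if and only if, for every irreducible $L\subset M$ and every finite dimensional $G$-module $V\supset L$, the inclusion of $L$ extends to a $G_{(r)}$-map $V\to M_{[e]}$ for some $r$ and $e$ with
$$e+\deg V^*\ <\ \delta p^r.$$
\end{prop}

\begin{proof}
If $M$ is injective, take a $G$-linear extension and let $r$ be large. Conversely, $W=\Hom_{G_{(r)}}(V,M_{[e]})$ is a $G$-submodule of $V^*\otimes M_{[e]}$ with trivial $G_{(r)}$-action and degree less than $\delta q$. Its image in $\Hom_k(L,M_{[e]})$ contains the inclusion map, which is $G$-invariant. By Lemma \ref{lift}, the inclusion extends to a $G$-map on $V$. Now apply Lemma \ref{socle} with $C=k[G]$.
\end{proof}

For an admissible degree function, the auxiliary modules $V$ can be eliminated in favor of a condition on support varieties.

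\begin{defn}
\label{er}
Let $N\neq0$ be a finite dimensional submodule of a $G$-module $M$. We define $e_r(N,M)$ to be the least $e$ for which there is an injective $G_{(r)}$-submodule $P$ with $N\subset P\subset M_{[e]}$, and to be $\infty$ if there is no such $e$.
\end{defn}

We may replace $P$ by an injective hull of $N$ inside it, and so assume that $P$ is finite dimensional. By \cite{SFB}, the injectivity of $P$ is then equivalent to the triviality of its support variety. Explicitly, $P$ must be free over $k[u]/u^p$, with $u$ acting as $\psi_*(u_{r-1})$, for every non-trivial 1-parameter subgroup $\psi:\bG_{a(r)}\to G_{(r)}$. The numbers $e_r(N,M)$ are non-decreasing in $r$. They are all finite if and only if $M$ is mock injective.

The following proposition is the main step.

\begin{prop}
\label{key}
Assume that the degree function is admissible of index $c$. Let $N\neq0$ be a submodule both of $M$ and of a finite dimensional $G$-module $V$. If
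$$e_r(N,M)+\deg V^*\ <\ c(p^r-1)+\delta p^r$$
for a single value of $r$, then $N\subset M$ extends to a map of $G$-modules $V\to M$.
\end{prop}

\begin{proof}
Set $e=e_r(N,M)$, choose $P$ as in Definition \ref{er}, and let $j:N\to M_{[e]}$ be the inclusion. Restriction of linear maps from $V$ to $N$ is surjective, so it induces a surjection of $G$-modules
$$W\equiv\Lambda_r\Hom_k(V,M_{[e]})\ \longrightarrow\ W'\equiv\Lambda_r\Hom_k(N,M_{[e]}).$$
The map $j$ is an invariant of the injective $G_{(r)}$-module $\Hom_k(N,P)$. By Lemma \ref{integral}(2), it lies in $W'$. On the other hand, $G_{(r)}$ acts trivially on $W$, and (\ref{lower}) gives
$$\deg W\ \leq\ e+\deg V^*-c(q-1)\ <\ \delta q.$$
By Lemma \ref{lift}, the $G$-invariant element $j$ lifts to $W^G\subset\Hom_G(V,M)$.
\end{proof}

\begin{thm}
\label{main}
Let $G$ be a connected linear algebraic group, not a torus, with an admissible degree function of index $c$. The following are equivalent for a rational $G$-module $M$.
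\begin{enumerate}
\item $M$ is rationally injective.
\item For all $d\geq0$ and $r>0$, there is an injective $G_{(r)}$-submodule $P$ with
$$M_{[d]}\ \subset\ P\ \subset\ M_{[d+c(p^r-1)]}.$$
\item For each irreducible submodule $L\subset M$, there exists $\gamma<c+\delta$ such that $e_r(L,M)\leq\gamma p^r$ for infinitely many $r$.
\item For each irreducible submodule $L\subset M$, the sequence $e_r(L,M)-(c+\delta)p^r$ is not bounded below.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). The inclusion $M_{[d]}\subset M$ extends along $m\mapsto m\otimes1$ to a $G$-map $M_{[d]}\otimes R_r\to M$. Its image lies in $M_{[d+c(q-1)]}$. Since $1\in\Lambda_rR_r$, Lemma \ref{integral}(3) gives (2).

Condition (2) gives $e_r(L,M)\leq\deg L+c(q-1)$, which implies (3) because $\delta>0$. Clearly (3) implies (4).

Assume (4). Given an irreducible $L\subset M$ and a finite dimensional $V\supset L$, choose $r$ with
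$$e_r(L,M)-(c+\delta)q\ <\ -c-\deg V^*.$$
By Proposition \ref{key}, the inclusion of $L$ extends to $V$. Lemma \ref{socle} now gives (1).
\end{proof}

\begin{remark}
The constant $c$ in (2) cannot be lowered. Indeed, the module $W'$ in the proof of Proposition \ref{key} is non-zero, so (\ref{lower}) gives $e_r(N,M)\geq c(p^r-1)-\deg N^*$ for all $N$ and $M$.

Nor can one dispense with $P$ and ask that the terms of the filtration be injective over $G_{(r)}$, as for $\bG_a$. For $G=SL_2$ and $d\geq1$, the modules $\nabla(d)$ and $\nabla(d-1)$ are injective among modules of exponential degree $\leq d$, hence are summands of $k[G]_{[d]}$. Their dimensions $d+1$ and $d$ are not both divisible by $p$. So $k[G]_{[d]}$ is not injective even over $G_{(1)}$.
\end{remark}

For reductive groups, a single Frobenius kernel suffices to verify each instance of the hypothesis of \cite[4.2]{F18}.

\begin{cor}
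Let $G$ be reductive of exponential type, with the exponential degree, and let $d\geq0$. Suppose that for some $r$, every irreducible $L\subset M_{[d]}$ satisfies $e_r(L,M)<(c+\delta)p^r-c-d$. Then $M_{[d]}$ is an injective $k[G]_{[d]}$-comodule.
\end{cor}

\begin{proof}
We have $\deg V^*=\deg V$, because $\cE_B(t)^{-1}=\cE_B(-t)$. Apply Propositions \ref{exp-weights} and \ref{key}, and then Lemma \ref{socle} with $C=k[G]_{[d]}$.
\end{proof}

For unipotent groups, the criterion becomes a statement about invariant vectors.

\begin{cor}
\label{Ucrit}
Let $U$ be as in Corollary \ref{unipotent}, of dimension $n$. A $U$-module $M$ is rationally injective if and only if $M^U\subset\Lambda_rM_{[n(p^r-1)]}$ for all $r$. It suffices that, for some $\gamma<n+1$, each $m\in M^U$ lies in $\Lambda_rM_{[\gamma p^r]}$ for infinitely many $r$.
\end{cor}

\begin{proof}
The irreducible submodules of $M$ are the lines $km\subset M^U$. By Lemma \ref{integral}(2) and (3), $e_r(km,M)$ is the least $e$ with $m\in\Lambda_rM_{[e]}$. Apply Theorem \ref{main}.
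\end{proof}

For $\bG_a$, the first condition of Corollary \ref{Ucrit} says that $v_{p^r-1}$ maps $M_{<p^r}$ onto its socle, that is, that $M_{<p^r}$ is free over $\bG_{a(r)}$. This is Friedlander's criterion. The second condition allows the degrees to be almost doubled.

\section{Mock injectives and the functor $(-)_{[d]}$}
\label{sec:five}

We now show that the thresholds of Section \ref{sec:four} are exact. We shall enlarge a module step by step, solving extension problems over Frobenius kernels while preserving a class in rational cohomology.

Fix a non-split surjection $\epsilon:X\to k$ with $X$ finite dimensional of degree $\delta$, and let $Y=\ker\epsilon$. We also write $\epsilon$ for the twisted map $X^{(r)}\to k$. For an inclusion $N\subset E$ of finite dimensional $G$-modules, set
$$E\langle r\rangle\ \equiv\ (E\otimes X^{(r)})/(N\otimes Y^{(r)}).$$
This module has degree at most $\deg E+\delta q$. It contains $N$, with quotient $(E/N)\otimes X^{(r)}$. Tensoring with any $x\in X^{(r)}$ such that $\epsilon(x)=1$ gives a $G_{(r)}$-map $E\to E\langle r\rangle$ which is the identity on $N$.

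Let $F^s(N)$ denote the kernel of restriction $H^1(G,N)\to H^1(G_{(s)},N)$. We call a subspace of $H^1(G,N)$ {\it open} if it contains $F^s(N)$ for some $s$.

\begin{lemma}
\label{small-kernel}
Let $N$ be finite dimensional and let $B\subset H^1(G,N)$ be open. There exists $r_0$ such that, for all $r\geq r_0$ and all finite dimensional $E\supset N$, the kernel of $H^1(G,N)\to H^1(G,E\langle r\rangle)$ lies in $B$.
\end{lemma}

\begin{proof}
Choose $s$ with $F^s(N)\subset B$. The $G$-module $Z=H^1(G_{(s)},N)$ is finite dimensional, so there is $r_0\geq s$ such that $Z^{G_{(r)}}=Z^G$ for $r\geq r_0$.

Set $Q=E/N$ and write $\partial$ for the connecting homomorphisms of $N\to E\to Q$. The $G$-map $1\otimes\epsilon:E\langle r\rangle\to E$ is the identity on $N$. Hence a class in the kernel has the form $\eta=\partial((1\otimes\epsilon)\phi)$ with $\phi\in(Q\otimes X^{(r)})^G$. Since $G_{(s)}$ acts trivially on $X^{(r)}$, we obtain a map of $G$-modules
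$$\theta:(X^{(r)})^*\ \to\ Q^{G_{(s)}}\ \to\ Z,\qquad \ell\mapsto\partial((1\otimes\ell)\phi),$$
and $\theta(\epsilon)$ is the restriction of $\eta$ to $G_{(s)}$. The image of $\theta$ lies in $Z^{G_{(r)}}=Z^G$. If $\theta(\epsilon)$ were non-zero, composing $\theta$ with a suitable linear form on $Z^G$ would give a $G$-invariant $x\in X^{(r)}$ with $\epsilon(x)=1$. There is no such $x$, so $\eta\in F^s(N)$.
\end{proof}

\begin{lemma}
\label{open}
Let $N\subset N'$ be finite dimensional $G$-modules and $\iota:H^1(G,N)\to H^1(G,N')$ the induced map. Every open $B\subset H^1(G,N)$ containing $\ker\iota$ has the form $\iota^{-1}(B')$ with $B'$ open.
\end{lemma}

\begin{proof}
Choose $s$ such that $F^s(N)\subset B$ and $(N'/N)^{G_{(s)}}=(N'/N)^G$, and set $B'=\iota(B)+F^s(N')$. It suffices to show that $\iota(\eta)\in F^s(N')$ implies $\eta\in B$. The restriction of such an $\eta$ to $G_{(s)}$ is the image, under the connecting homomorphism, of some $z\in(N'/N)^{G_{(s)}}$. Since $z$ is $G$-invariant, it defines a class $\partial z\in\ker\iota\subset B$, and $\eta-\partial z\in F^s(N)\subset B$.
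\end{proof}

\begin{thm}
\label{sharp}
Let $G$ be a connected linear algebraic group, not a torus, with any degree function. There is a $G$-module $M$ which is not rationally injective and whose finite dimensional submodules $N\neq0$ all have the following properties.
\begin{enumerate}
\item For each finite dimensional $G$-module $V\supset N$ there is a constant $C$ such that, for all large $r$, the inclusion of $N$ extends to a $G_{(r)}$-map $V\to M_{[\delta p^r+C]}$.
\item If the degree function is admissible of index $c$, there is a constant $C$ such that
$$e_r(N,M)\ \leq\ (c+\delta)p^r+C\qquad\text{for all }r.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cR$ be a countable family of finite dimensional submodules of $k[G]$, each containing $1$, such that every finite subset of $k[G]$ lies in one of them. In the admissible case, include each $R_r$ in $\cR$.

We construct finite dimensional modules $M_0\subset M_1\subset\cdots$ and open subspaces $B_n\subset H^1(G,M_n)$ such that $B_n$ is the preimage of $B_{n+1}$. Let $M_0=Y$ and let $\xi\in H^1(G,Y)$ be the class of $X$. Choose $s$ with $X^{G_{(s)}}=X^G$ and set $B_0=F^s(Y)$. Then $\xi\notin B_0$.

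Once $(M_j,B_j)$ has been constructed, let $r_j$ be the integer given for this pair by Lemma \ref{small-kernel}. We add to a list of tasks the triples $(j,r,R)$ with $r\geq r_j$ and $R\in\cR$. One task is performed at each step, in a diagonal order which ensures that every task is eventually performed.

Suppose that step $n$ performs $(j,r,R)$, where $j\leq n$. Set $E=M_j\otimes R$, which contains $M_j=M_j\otimes1$, and let $M_{n+1}$ be the pushout of
$$M_n\ \supset\ M_j\ \subset\ E\langle r\rangle.$$
Then $M_{n+1}/M_n\simeq E\langle r\rangle/M_j$. Comparing connecting homomorphisms, we see that the kernel of $H^1(G,M_n)\to H^1(G,M_{n+1})$ is the image of the kernel of $H^1(G,M_j)\to H^1(G,E\langle r\rangle)$. The latter kernel lies in $B_j$, so the former lies in $B_n$. Lemma \ref{open} now provides $B_{n+1}$.

Set $M=\bigcup_nM_n$. The image of $\xi$ in $H^1(G,M_n)$ lies outside $B_n$ for every $n$. So $\xi$ has non-zero image in $H^1(G,M)=\varinjlim_nH^1(G,M_n)$, and $M$ is not injective.

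Given $N$, choose $j$ with $N\subset M_j$. For all $r\geq r_j$ and $R\in\cR$, the construction gives a $G_{(r)}$-map
\begin{equation}
\label{solution}
N\otimes R\ \to\ M_{[\deg M_j+\deg R+\delta q]},\qquad n\otimes1\mapsto n.
\end{equation}
For (1), extend the map $n\mapsto n\otimes1$ to a $G$-map from $V$ to the injective module $N\otimes k[G]$. Its image lies in $N\otimes R$ for some $R\in\cR$, and we compose with (\ref{solution}). For (2), take $R=R_r$ in (\ref{solution}) and apply Lemma \ref{integral}(3). This gives the bound for $r\geq r_j$. The finitely many remaining values $e_r(N,M)$ are finite and are absorbed in $C$.
\end{proof}

Thus the requirement in Theorem \ref{main}(4) that the sequence be unbounded below cannot be relaxed to the requirement that it be bounded above. Part (1) shows likewise that Proposition \ref{any-degree} is sharp, and that when $\delta=0$ even $G_{(r)}$-linear extensions of bounded degree do not imply injectivity.

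For $SL_2$, one of the mock injectives of \cite{HNS} is already extremal.

\begin{ex}
Let $G=SL_2$, so that $c=2$ and $c+\delta=2p$. Let $\Gamma=SL_2(\bF_p)$ and let $M\simeq\ind_\Gamma^Gk$ be the algebra of functions invariant under left translation by $\Gamma$. It is not injective, because $H^*(G,M)=H^*(\Gamma,k)$.

The module $St_1\otimes St_1^*$ is projective over $\Gamma$, so the identity of $St_1$ equals $\sum_{x\in\Gamma}xy$ for some $y$. Let $\ell$ be a linear form with value $1$ on the identity, and set $h(g)=\ell(g^{-1}y)$. Then $\deg h\leq2p-2$ and $\sum_{x\in\Gamma}h(xg)=1$. The function
$$\phi_r(g)\ =\ \sum_{x\in\Gamma}h(xg)^qf_r(xg)$$
lies in $M$, has degree at most $2pq-2$, and satisfies $\Lambda_r\phi_r=1$. Apply Lemma \ref{integral}(3) to the multiplication map $N\otimes R\to M$, with $R$ generated by $\phi_r$. We obtain $e_r(N,M)\leq\deg N+2p\cdot p^r-2$ for all $N$ and $r$.
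\end{ex}

We conclude by showing that the growth condition cannot be replaced by the vanishing of the derived filtration functors. For reductive $G$, call a $G$-module $M$ {\it good} if $H^i(G,\nabla(\lambda)\otimes M)=0$ for all $i>0$ and all dominant $\lambda$. This is the cohomological criterion for a good filtration. We use the following facts from \cite[II.4 and Chapter A]{J}. Good filtrations are preserved by tensor products, by direct summands, and by restriction to the derived group of a Levi subgroup. Moreover, $k[G]$, $k[G]/k$, and the truncations $k[G]_{[d]}$ have good filtrations for the action on either side.

\begin{thm}
\label{good}
Let $G$ be a reductive group of semisimple rank at least $2$ whose root system is not $A_2$, with a degree function as in Proposition \ref{reductive}. There is a $G$-module $M$ which is mock injective and good, and which satisfies $R^t(-)_{[d]}(M)=0$ for all $t>0$ and $d\geq0$, but which is not rationally injective.
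\end{thm}

\begin{proof}
Choose a simple root $\alpha$ and a positive root $\beta\neq\alpha$ such that the root subgroup $U_\beta\simeq\bG_a$ commutes with $H=\langle U_\alpha,U_{-\alpha}\rangle$. Two non-adjacent simple roots will do when they exist. Otherwise the root system is $B_2$ or $G_2$, and we take $\alpha$ long and $\beta$ orthogonal to $\alpha$. Set $K=\bG_a\times H\subset G$. Let $\sigma$ be a cocharacter which vanishes on $\alpha$ and is positive on the other simple roots, and let $b=\langle\beta,\sigma\rangle>0$.

We first construct a $K$-module. Set $Z^j=(k[H]/k)^{\otimes j}$ and $I^j=Z^j\otimes k[H]$. The sequences $0\to Z^j\to I^j\to Z^{j+1}\to0$ splice to an injective resolution of the $H$-module $k$. Let $C$ be the direct sum of the terms of
$$k\to I^0=\cdots=I^0\to I^1\to I^2=\cdots=I^2\to I^3\to\cdots,$$
in which each $I^{2j}$ occurs $p-1$ times, and let $u$ be the endomorphism given by the displayed maps. Splitting the resolution as a complex of vector spaces shows that $C$ is a free $k[u]/u^p$-module, with $\ker u=Z\equiv\bigoplus_{j\geq0}Z^j$. Let $z$ span $Z^0$, which lies in the last copy of $I^0$. Grade $C$ so that $u$ has degree $1$ and $z$ has degree $0$. Then $Z^j$ lies in positive degree for $j>0$.

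Let $J=\varinjlim_nC^{\otimes n}$, with transition maps $x\mapsto x\otimes z$. Number the factors from $0$. Let $u_i\in k\bG_a$ act as $u$ on the $i$-th factor, and multiply the grading of that factor by $bp^i$. Each vector is killed by almost all $u_i$, so $J$ is a rational $K$-module. For every $r$, the common kernel of the $u_i$ with $i\geq r$ is free over $\bG_{a(r)}$. So $J$ is injective over $\bG_a$, by Corollary \ref{Ucrit}. The invariants $J^{\bG_a}=\varinjlim_nZ^{\otimes n}$ form a good $H$-module. They lie in degrees $\geq0$, with degree $0$ part $k$.

As an $H$-module, $J$ is the increasing union of the injective modules $C^{\otimes n}\otimes I^0$, and so is injective. Moreover, $J$ is free over $\bG_{a(r)}$, and its $\bG_{a(r)}$-invariants are isomorphic to the injective $H$-module $Z^{\otimes r}\otimes J$. Since $\bG_{a(r)}$ acts trivially on irreducible $K_{(r)}$-modules, the Lyndon--Hochschild--Serre spectral sequence shows that $J$ is injective over $K_{(r)}$.

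Let $V=\bigoplus_nV_n$ be a finite dimensional $G$-module, graded by $\sigma$. Each $V_n$ is an $H$-summand, and $v_j\in k\bG_a$ raises degrees by $jb$ on both $V$ and $J$. Since $J$ is injective over $\bG_a$,
\begin{equation}
\label{LHS}
H^i(K,V\otimes J)\ =\ H^i(H,(V\otimes J)^{\bG_a}),
\end{equation}
and the graded $H$-module $(V\otimes J)^{\bG_a}$ has a finite filtration with quotients $V_n\otimes J^{\bG_a}$. If $V$ has a good filtration, these quotients are good, so (\ref{LHS}) vanishes for $i>0$. Hence $R^i\ind_K^GJ=H^i(K,k[G]\otimes J)=0$ for $i>0$. Setting $M=\ind_K^GJ$, we conclude that
\begin{equation}
\label{shapiro}
H^i(G,V\otimes M)\ =\ H^i(K,V\otimes J)
\end{equation}
for every $G$-module $V$. In particular, $M$ is good.

The coaction identifies the functor $(-)_{[d]}$ with $H^0(G,-\otimes k[G]_{[d]})$, where $G$ now acts on $k[G]_{[d]}$ by left translation. Thus $R^t(-)_{[d]}(M)=H^t(G,M\otimes k[G]_{[d]})$, which vanishes for $t>0$.

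Next we check mock injectivity. By (\ref{shapiro}) and the injectivity of $J$ over $K_{(r)}$,
$$H^i(G_{(r)},V\otimes M)\ =\ H^i(K,k[G/G_{(r)}]\otimes V\otimes J)\ =\ R^i\ind_{K/K_{(r)}}^{G/G_{(r)}}\big((V\otimes J)^{K_{(r)}}\big).$$
This vanishes for $i>\dim G/K$ \cite[I.5.12]{J}. Take for $V$ the $G_{(r)}$-socle of $k[G]$, a $G$-module which has every irreducible $G_{(r)}$-module as a $G_{(r)}$-summand. We find that $M$ has finite injective dimension over $G_{(r)}$, and so is injective over $G_{(r)}$.

Finally, take the self-dual module $V=L(2(p-1)\rho)$. Its component of highest degree is the irreducible $H$-module $S$ of highest weight $2p-2$ \cite[II.2.11]{J}, and hence so is its component of lowest degree. The component of lowest degree of $(V\otimes J)^{\bG_a}$ is therefore also $S$. Since $H^1(H,S)\neq0$ (see Example \ref{SLN}), formulas (\ref{LHS}) and (\ref{shapiro}) give $H^1(G,V\otimes M)\neq0$. So $M$ is not injective.
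\end{proof}

This construction does not apply in types $A_1$ and $A_2$, and we make no claim about the existence of such modules in those types.

\end{document}
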